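# Helimagnets in D = 2 + ε dimensions beyond two loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $O(N)\otimes O(2)/O(N-2)\otimes O(2)$ nonlinear sigma model of $N$-component helimagnets has so far been renormalized to two loops. We derive its three-loop recursion relations for all $N\ge3$. From them we obtain $\eta$, the correction exponent $\omega$ and the dimensions of all operators without derivatives to order $\epsilon^3$. We also obtain $\nu^{-1}$ to order $\epsilon^4$. At that order only the trace of the four-loop $\beta$ function on an Einstein metric is needed, and we reduce this trace to six curvature invariants on any compact homogeneous Einstein manifold. The results pass checks against the $O(4)$ model, the Grassmannian models and the $1/N^2$ exponents of the linear theory.

## 1. Introduction

A magnet with planar non-collinear order has a pair of orthonormal vectors as order parameter. Azaria, Delamotte, Delduc and Jolicoeur [1] studied the corresponding sigma model in $D=2+\epsilon$. They found a critical fixed point for every $N\ge3$, with an enlarged $O(4)$ symmetry at $N=3$, and computed $\nu^{-1}$ to order $\epsilon^2$ and $\eta$ to order $\epsilon$. Pelissetto, Rossi and Vicari [2] extended the two-loop analysis to $O(N)\otimes O(m)$ and computed the exponents to order $1/N^2$.

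Other approaches have advanced considerably since then. The $4-D$ expansion is known to six loops [3], and there are nonperturbative renormalization group [4] and bootstrap [5] studies. Near two dimensions the $O(N)$ model has reached five loops [6]. To our knowledge the helimagnet has remained at two.

Here we add one order to the recursion relations and to $\eta$ and $\omega$, and two orders to $\nu$. The three-loop part is a direct evaluation of known covariant formulas. The covariant four-loop $\beta$ function is also known [7], but it is very long and we do not use it directly. We determine the one scalar that we need from three published results: the bosonic string effective action, the Grassmannian $\beta$ function, and one coefficient of the $1/N$ expansion. Fixing a four-loop constant by large-$N$ data is an idea of Bernreuther and Wegner [8].

Section 2 describes the geometry and Section 3 the renormalization. The exponents are given in Section 4 and compared with the linear theory in Section 5. Two appendices contain the algebra.

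## 2. The sigma model and its geometry

### 2.1 Effective action

Up to the usual factor $2\pi$, the action is

$$
\mathcal A=\frac12\int d^Dx\,\Big[\eta_1\big((\nabla\mathbf e_1)^2+(\nabla\mathbf e_2)^2\big)+(\eta_2-2\eta_1)(\mathbf e_1\cdot\nabla\mathbf e_2)^2\Big],\qquad \mathbf e_a\cdot\mathbf e_b=\delta_{ab}.
$$

The couplings are those of the recursion relations of [1]. We set

$$
n=N-2,\qquad d=2n+1,\qquad t=1/\eta_1,\qquad \kappa=\eta_2/4\eta_1 .
$$

The target has dimension $d$. It is a circle bundle over the Grassmannian $Q$ of oriented two-planes, which is a Kähler symmetric space of complex dimension $n$. The curvature of the bundle is the Kähler form $J$.

### 2.2 Curvature

Put $\eta_1=1$ and use an orthonormal frame, with index $0$ along the fibre and $a,b,\dots$ horizontal. The Kaluza–Klein formulas [9] give $R_{0a0b}=\kappa\delta_{ab}$, $R_{0abc}=0$ and

$$
R_{abcd}=R^Q_{abcd}-\kappa\,(2J_{ab}J_{cd}+J_{ac}J_{bd}-J_{ad}J_{bc}).
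$$

Equivalently,

$$
R_{ijkl}=\kappa\,(g_{ik}g_{jl}-g_{il}g_{jk})+W_{ijkl},
$$

where $W$ is horizontal and of Kähler type. In a unitary frame,

$$
W_{\alpha\bar\beta\gamma\bar\delta}=(1-2\kappa)(\delta_{\alpha\beta}\delta_{\gamma\delta}+\delta_{\alpha\delta}\delta_{\gamma\beta})-\delta_{\alpha\gamma}\delta_{\beta\delta}.
$$

Let $M$ act on two-index tensors by $(Mh)_{ik}=R_{ijkl}h_{jl}$, and let $P$ exchange the two indices. Write $\hat R$ and $\mathring R$ for the restrictions of $M$ to antisymmetric and symmetric tensors. Their eigenvalues are listed below. The horizontal sectors are labelled by complex type and by symmetry in the $O(n)$ indices.

| sector | multiplicity | $\hat R$ | $\mathring R$ |
|---|---|---|---|
| mixed $(0a)$ | $2n$ | $\kappa$ | $-\kappa$ |
| $(1,1)$, antisymmetric | $n(n-1)/2$ | $2-\kappa$ | $2-3\kappa$ |
| $(1,1)$, symmetric traceless | $(n-1)(n+2)/2$ | $-\kappa$ | $-3\kappa$ |
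| $J$ | $1$ | $n-d\kappa$ | |
| $(2,0)$+c.c., antisymmetric | $n(n-1)$ | $\kappa$ | |
| $(2,0)$+c.c., symmetric traceless | $(n-1)(n+2)$ | | $3\kappa-2$ |
| $(2,0)$+c.c., trace | $2$ | | $n-2+3\kappa$ |

On the two remaining tensors, $e_0\otimes e_0$ and $\delta_{ab}/\sqrt{2n}$,

$$
\mathring R=\begin{pmatrix}0&\kappa\sqrt{2n}\\ \kappa\sqrt{2n}&n-3\kappa\end{pmatrix}.
$$

The base is symmetric, $W$ is invariant under the rotation generated by $J$, and $\nabla_ae_0=\sqrt\kappa\,J_{ab}e_b$. Hence the only nonzero components of $\nabla R$, up to index symmetries, are

$$
\nabla_eR_{0bcd}=-\sqrt\kappa\,J_{ef}W_{fbcd}.\tag{1}
$$

We also need $|W|^2=2nw$, where $w=2[3n-2-8n\kappa+8(n+1)\kappa^2]$.

## 3. Renormalization in D = 2 + ε

### 3.1 General case

Let $l$ be the logarithm of the momentum scale, and put $S_{ij}=R_{iklm}R_{jklm}$. In minimal subtraction [10, 11],

$$
\partial_lg_{ij}=-\epsilon g_{ij}+R_{ij}+\tfrac12S_{ij}+\beta^{(3)}_{ij}+\beta^{(4)}_{ij}+\dots,
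$$

$$
\beta^{(3)}_{ij}=\tfrac18\nabla_kR_{ilmp}\nabla_kR_{jlmp}-\tfrac1{16}\nabla_iR_{klmp}\nabla_jR_{klmp}-\tfrac12E_{ij}+\tfrac38R_{ikjl}S_{kl}.\tag{2}
$$

Here $E_{ij}=R_{ilmk}R_{jpqk}R_{lqmp}=(M^3P)_{ik,jk}$. Through three loops, the dimensions of operators without derivatives are the eigenvalues of [12, 13]

$$
\Delta=-\tfrac12\nabla^2-\tfrac3{16}S_{ij}\nabla_i\nabla_j.\tag{3}
$$

### 3.2 Three-loop recursion relations

An invariant symmetric tensor has one horizontal eigenvalue (subscript $h$) and one vertical eigenvalue (subscript $0$). The spectrum of Section 2.2 gives

$$
S_0=4n\kappa^2,\qquad S_h=2[3n-2-6n\kappa+(6n+4)\kappa^2],\qquad E_0=2n\kappa^2(n-4\kappa),
$$

$$
\operatorname{tr}E=\operatorname{tr}\mathring R^3-\operatorname{tr}\hat R^3=2n\big[n^2-10n+8+(3n^2+18n-12)\kappa-(6n^2+18n)\kappa^2+(4n^2+6n+6)\kappa^3\big].
$$

By (1), the two derivative tensors in (2) have (horizontal, vertical) eigenvalues $(3\kappa w,\,2n\kappa w)$ and $(4\kappa w,\,0)$. Therefore

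$$
\beta^{(3)}_h=\frac{\kappa w}{8}-\frac{\operatorname{tr}E-E_0}{4n}+\frac38\big[(n-3\kappa)S_h+\kappa S_0\big],\qquad
\beta^{(3)}_0=\frac{n\kappa w}{4}-\frac{E_0}{2}+\frac34n\kappa S_h .
$$

The recursion relations are

$$
\partial_l\ln\eta_1=-\epsilon+H,\qquad \partial_l\ln\eta_2=-\epsilon+V,\qquad H=\sum_L h_Lt^L,\qquad V=\sum_L v_Lt^L,\tag{4}
$$

with

$$
h_1=n-2\kappa,\qquad v_1=2n\kappa,\qquad h_2=3n-2-6n\kappa+(6n+4)\kappa^2,\qquad v_2=2n\kappa^2,
$$

$$
\boxed{\begin{aligned}
h_3&=\frac{7n^2+14n-16}{4}-(6n^2+15n-10)\kappa+\frac{15n^2+48n}{2}\kappa^2-(2n^2+13n+12)\kappa^3,\\
v_3&=n\kappa\big[6n-4-14n\kappa+(13n+14)\kappa^2\big].
\end{aligned}}\tag{5}
$$

The first two orders agree with [1]. At $\kappa=0$, $h_3$ is the three-loop coefficient of the Grassmannian model [14]. At $n=1$, $\kappa=1/4$ we get $h_3=v_3=3/64$, the value for the round three-sphere.

### 3.3 The four-loop trace

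Define

$$
I=R_{ijkl}R_{klpq}R_{pqij},\qquad A=R_{ijpq}R_{klpq}R_{ikrs}R_{jlrs},
$$

$$
X=\big(2M^2_{hk,pq}-M^2_{kh,pq}\big)M^2_{hp,qk},\qquad M^2_{ij,kl}=R_{ipjq}R_{kplq}.
$$

The invariant $X$ is the usual one of the $\zeta(3)R^4$ term in string theory. We show that on any compact homogeneous Einstein manifold, $R_{ij}=\Lambda g_{ij}$,

$$
\boxed{\;g^{ij}\beta^{(4)}_{ij}=\frac A8+\frac{|S|^2}4+\frac{\Lambda I}8-\frac{\Lambda^2|R|^2}{24}+\lambda\,\Lambda|\nabla R|^2+\frac{\zeta(3)}2X\;}\tag{6}
$$

with a universal constant $\lambda$. Section 5 gives $\lambda=-1/24$.

We use the following published results.

**(a)** Add a dilaton $\phi$ and set the constant central-charge term to zero. There is a local functional $\mathcal S=\int\sqrt g\,e^{-2\phi}\sum_kL_k$, with $L_1=R+4(\nabla\phi)^2$ and $L_k$ of order $2k$ in derivatives, whose variation is a local linear combination of the Weyl anomaly coefficients $\bar\beta$ [15, 13]. These are the two-dimensional $\beta$ functions plus diffeomorphism terms. At fixed $\sqrt g\,e^{-2\phi}$, the leading term is $\delta\mathcal S=-\int\sqrt g\,e^{-2\phi}\,\delta g_{ij}\bar\beta^{ij}$.

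**(b)** After a local field redefinition, $\mathcal S$ is the bosonic string effective action. At constant $\phi$ it has $L_2=|R|^2/4$ and [7, 16]

$$
L_4=\tfrac1{32}A+\tfrac18\zeta(3)X+\text{multiples of }|S|^2\text{ and }|R|^4 .
$$

**(c)** For $O(N)/O(p)\otimes O(N-p)$, normalized to $\Lambda=N-2$ and of dimension $x=p(N-p)$, one has $\beta^{(4)}_{ij}=b\,g_{ij}$ with [8, 17]

$$
b=\tfrac13xN^2+5x^2-\tfrac5{12}N^3-\tfrac{23}6xN-\tfrac23x+\tfrac76N^2+\tfrac13N+\tfrac32\zeta(3)\Lambda(2\Lambda-x).
$$

*Step 1: the quartic terms.* Write $\simeq$ for equality at constant $\phi$ modulo three kinds of terms: divergences, terms containing the Ricci tensor or its derivatives, and multiples of $|S|^2$ and $|R|^4$.

Take $\delta g=g$ and $\delta\phi=d/4$ in (a), so that $\delta L_k=-kL_k$. At eighth order in derivatives, after integration by parts, $4L_4$ equals $g^{ij}\beta^{(4)}_{ij}$ plus products of a lower-order anomaly coefficient with a local tensor. The two factors have orders $(2,6)$, $(6,2)$ or $(4,4)$.

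Every scalar or two-index tensor of order two is built from the Ricci tensor, so the first two types drop out. Modulo the Ricci tensor, those of order four are $S_{ij}$, $|R|^2g_{ij}$ and $|R|^2$. The third type therefore gives only $|S|^2$ and $|R|^4$. Hence $g^{ij}\beta^{(4)}_{ij}\simeq4L_4$.

A field redefinition changes $L_4$ by products of the same three types. We may thus use (b), and obtain

$$
g^{ij}\beta^{(4)}_{ij}\simeq\tfrac18A+\tfrac12\zeta(3)X .
$$

*Step 2: the remaining terms.* On a compact homogeneous Einstein manifold, divergences vanish and each Ricci tensor becomes a factor $\Lambda$. The trace is additive on product manifolds. Comparing products of $k$ identical factors for different $k$ eliminates products of separate contractions, such as $|R|^4$.

The Ricci-free scalars of orders four and six are $|R|^2$, $I$, $I'=\operatorname{tr}M^3$, $|\nabla R|^2$ and $R\cdot\nabla^2R$ [18]. Since $|R|^2$ is constant, the Lichnerowicz identity reads

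$$
|\nabla R|^2=-R\cdot\nabla^2R=I+4I'-2\Lambda|R|^2 .
$$

Thus, with universal constants $k_i$ and $\lambda$,

$$
g^{ij}\beta^{(4)}_{ij}=\tfrac18A+\tfrac12\zeta(3)X+k_1|S|^2+k_2\Lambda I+k_3\Lambda^2|R|^2+k_4\Lambda^4d+\lambda\Lambda|\nabla R|^2 .
$$

*Step 3: the Grassmannians.* Let $B_k=p^{k-1}(N-p-1)+(N-p)^{k-1}(p-1)$. Appendix A gives, per unit dimension,

$$
|R|^2=2B_2,\quad |S|^2=4B_2^2,\quad I=4B_3,\quad A=4(B_2^2-\Lambda B_3+B_4),\quad X=3\Lambda(2\Lambda-x).\tag{7}
$$

Also $\nabla R=0$. Result (c) is identically

$$
b=\tfrac12B_4+\tfrac32B_2^2-\tfrac1{12}\Lambda^2B_2+\tfrac32\zeta(3)\Lambda(2\Lambda-x).
$$

The polynomials $B_2^2$, $\Lambda B_3$, $\Lambda^2B_2$ and $\Lambda^4$ are linearly independent. It follows that $k_1=\frac14$, $k_2=\frac18$, $k_3=-\frac1{24}$ and $k_4=0$, which establishes (6).

The coefficients of $B_4$ and $\Lambda(2\Lambda-x)$ were not adjustable, so they check the two numbers quoted in (b). On a compact simple group, $\hat R$ has $d$ eigenvalues equal to $\Lambda/2$ and no other nonzero ones. The rational part of (6) is then $\frac{19}{48}\Lambda^4d$, the known principal chiral value [8, 17].

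## 4. Fixed point and critical exponents

### 4.1 General analysis

At one loop the fixed point is the Einstein metric, with $\kappa_0=n/(2n+2)$ and $\Lambda_0=n^2/(n+1)$. Put

$$
T=\Lambda_0t,\qquad \kappa=\kappa_0(1+y),\qquad H=\sum_La_L(y)T^L,\qquad V=\sum_Lb_L(y)T^L .
$$

The flow is $\partial_l\ln T=\epsilon-H$ and $\partial_ly=(1+y)(V-H)$. The fixed point satisfies $H=V=\epsilon$, and its stability matrix has eigenvalues $-\nu^{-1}$ and $\omega$. The characteristic equation and the trace of this matrix can be written exactly as

$$
\nu^{-1}=\epsilon+\sum_{L\ge2}(L-1)T^L\big[\psi a_L+(1-\psi)b_L\big],\qquad
\frac1\psi=1-\frac{\partial_yH}{\partial_yV+\nu^{-1}/(1+y)},\tag{8}
$$

$$
\omega=\big[(1+y)\partial_y+(1-\psi)T\partial_T\big](V-H).\tag{9}
$$

Since $a_1=1-y/n$ and $b_1=1+y$, the leading value of $\psi$ is $2n/d$. The weights in (8) are then those of the trace. The sum starts at $T^2$, so at order $\epsilon^4$ it requires $y$ only through $T^2$, and $T$ only through $\epsilon^3$. Both follow from (5).

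The four-loop term therefore enters $\nu^{-1}$ only as $3s_4\epsilon^4$, where

$$
s_4=\frac{g^{ij}\beta^{(4)}_{ij}}{d\Lambda^4}
$$

is evaluated on the Einstein metric.

### 4.2 Results for N > 3

We use the abbreviations

$$
\sigma=\frac{n+1}n,\qquad r=\frac{(n-1)(n+2)}{n^3},\qquad u=\frac{2(n+1)r}{d}.
$$

Inserting the invariants (A.1) into (6), with $\lambda=-1/24$, gives

$$
3s_4=\frac{3+18n-2n^2}{16n^3}+u\,\frac{-n^4+19n^3+21n^2+18n+12}{4n^4}+3\sigma ur+\zeta(3)\,z,\tag{10}
$$

$$
z=\frac{9(2n-1)}{16n^3}+\frac{3u(8n^2-5n-24)}{4n^3}.
$$

For general $\lambda$, the term $12(\lambda+\frac1{24})u/n$ must be added to (10), and hence to $\nu_4$ below.

Expanding (8) as in Appendix B gives our main result:

$$
\boxed{\begin{aligned}
\nu^{-1}&=\epsilon+\Big(\frac1{2n}+u\Big)\epsilon^2+\nu_3\epsilon^3+\nu_4\epsilon^4+O(\epsilon^5),\\[2pt]
\nu_3&=\frac1{4n}+u\left[\frac{n^2+n+8}{2n^2}-\frac{(8n^2+7n+1)\,r}{d^2}\right],\\[2pt]
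\nu_4&=\frac{-2n^2+10n-3}{16n^3}+\zeta(3)\,z+u\bigg[\frac{-n^4+11n^3+8n^2-14n+12}{4n^4}\\
&\qquad+\frac{2(2n^4-3n^3-36n^2-29n-4)\,r}{n^2d^2}+\frac{(80n^4+142n^3+85n^2+20n+2)\,r^2}{d^4}\bigg].
\end{aligned}}\tag{11}
$$

The $\epsilon^2$ term is that of [1]. Equation (9) gives

$$
\frac\omega\sigma=\epsilon+\Big(\frac1{2n}-\frac rd\Big)\epsilon^2+\left[-\frac{n+1}{4n^2}-\frac{(3n^2+2n+8)\,r}{2n^2d}+\frac{2(5n^2+5n+1)\,r^2}{d^3}\right]\epsilon^3+O(\epsilon^4).\tag{12}
$$

Operators without derivatives are labelled by a two-row Young diagram $(l_1,l_2)$ of $O(N)$ and an $O(2)$ charge $q$. Let $C=l_1(l_1+n)+l_2(l_2+n-2)$. The horizontal and vertical parts of $-\nabla^2$ have eigenvalues $(C-q^2)/\eta_1$ and $q^2/\eta_2$. Equation (3) then gives

$$
\Delta=\frac{\sigma}{2n}\Big[(C-q^2)\,\mathcal H+\frac\sigma2\,q^2\,\mathcal V\Big]+O(\epsilon^4),\tag{13}
$$

where $\mathcal H=T+\frac34a_2T^3$ and $\mathcal V=(T+\frac34b_2T^3)/(1+y)$. At the fixed point,

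$$
\mathcal H=\epsilon-\Big(\frac1{2n}+r\Big)\epsilon^2+\Big[\frac{n+1}{4n^2}+\frac{(n^2+2n-4)r}{2n^2}+2r^2\Big]\epsilon^3,
$$

$$
\mathcal V=\epsilon-\Big(\frac1{2n}+2r\Big)\epsilon^2+\Big[\frac{n+1}{4n^2}+\frac{(n^2+3n-8)r}{2n^2}+5r^2\Big]\epsilon^3 .
$$

The order parameter has $C=n+1$ and $q=1$, and its dimension is $(\epsilon+\eta)/2$. The chirality $\mathbf e_1\wedge\mathbf e_2$ has $C=2n$ and $q=0$. Hence, through $\epsilon^3$,

$$
\boxed{\;\eta=\sigma\mathcal H+\frac{\sigma^2}{2n}\mathcal V-\epsilon,\qquad \Delta_{\rm chirality}=\sigma\mathcal H .\;}\tag{14}
$$

For example, at $N=4$,

$$
\nu^{-1}=\epsilon+\frac{17}{20}\epsilon^2+\frac{611}{1000}\epsilon^3+\Big(\frac{151533}{400000}+\frac{63}{640}\zeta(3)\Big)\epsilon^4+\dots,
$$

$$
\eta=\frac{17}{16}\epsilon-\frac{117}{64}\epsilon^2+\frac{585}{256}\epsilon^3+\dots,\qquad
\omega=\frac32\epsilon+\frac9{40}\epsilon^2-\frac{2181}{4000}\epsilon^3+\dots
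$$

### 4.3 Results for N = 3

The formulas remain valid at $n=1$, where $r=u=0$ and the fixed point is the round metric. They reduce to

$$
\nu^{-1}=\epsilon+\tfrac12\epsilon^2+\tfrac14\epsilon^3+\tfrac1{16}\big(5+9\zeta(3)\big)\epsilon^4+\dots,\qquad \eta=3\epsilon-2\epsilon^2+2\epsilon^3+\dots
$$

These are the known series of the $O(4)$ model [8, 17], with the order parameter in the rank-two tensor representation as found in [1]. The approach to the enlarged symmetry is governed by

$$
\omega=2\epsilon+\epsilon^2-\epsilon^3+O(\epsilon^4).
$$

## 5. The linear theory and the 1/N expansion

At large $N$ the constraint $\mathbf e_a\cdot\mathbf e_b=\delta_{ab}$ is imposed by Lagrange multipliers, and the current term in the action is irrelevant. The critical $1/N$ expansion is then that of the chiral fixed point of the linear theory [1, 2].

For $O(N)\otimes O(m)$, Section 4 of [2] gives the $1/N^2$ terms of $\eta$ and $\nu^{-1}$ as sums of three contributions, called HF, (a) and (b). We expand their Eqs. (4.33)–(4.38) around $D=2$:

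| | weight | $\eta$ | $\nu^{-1}$ |
|---|---|---|---|
| HF | $\frac{(m+1)^2}4$ | $2\epsilon-5\epsilon^2+\frac{21}4\epsilon^3$ | $4\epsilon^2-\frac32\epsilon^3-\frac32\epsilon^4$ |
| (a) | $\frac{m+3}4$ | $\epsilon-2\epsilon^2+\frac54\epsilon^3$ | $2\epsilon^2+\frac12\epsilon^3+\big(\frac32\zeta(3)-1\big)\epsilon^4$ |
| (b) | $\frac{m^2+3m+4}8$ | $-\epsilon+4\epsilon^2-4\epsilon^3$ | $-4\epsilon^2+2\epsilon^3+\big(\frac92+3\zeta(3)\big)\epsilon^4$ |

For $m=2$, including the $1/N$ terms, this gives

$$
\eta=\frac3{2N}\Big(\epsilon-\epsilon^2+\frac{\epsilon^3}2\Big)+\frac1{N^2}\Big(4\epsilon-\frac{27}4\epsilon^2+\frac{51}8\epsilon^3\Big)+\dots,\tag{15}
$$

$$
\nu^{-1}=\epsilon+\frac3{2N}\Big(\epsilon^2+\frac{\epsilon^3}2-\frac{\epsilon^4}4\Big)+\frac1{N^2}\Big[\frac92\epsilon^2+\frac34\epsilon^3+\Big(\frac{13}4+\frac{57}8\zeta(3)\Big)\epsilon^4\Big]+\dots\tag{16}
$$

Our three-loop results contain no free constant. They reproduce all of (15), and (16) through $\epsilon^3$.

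At four loops, keeping $\lambda$ free, (11) gives

$$
\nu_4=-\frac3{8N}+\frac1{N^2}\Big[\frac{15}4+12\lambda+\frac{57}8\zeta(3)\Big]+O(N^{-3}).
$$

The $1/N$ term agrees with (16), and the $1/N^2$ term fixes

$$
\lambda=-\frac1{24}.
$$

This completes the derivation of (6) and (11). Although $\lambda$ could have contained $\zeta(3)$, the coefficient $57/8$ is reproduced without it.

We sketch one further check, which is not used in the derivation. For $m$ orthonormal vectors, put $n=N-m$. The Einstein metric tends at large $N$ to the one induced from $\mathbb R^{Nm}$. The Gauss equation gives $\Lambda=n-1$ and $|R|^2/d=(m+1)(n-1)$, up to $O(1/n)$. Per unit dimension it also gives $A=O(n)$ and

$$
|S|^2\sim(m+1)^2n^2,\quad I\sim\tfrac12(m^2+3m+4)n,\quad |\nabla R|^2\sim(m-1)(m+2)n,\quad X\sim\tfrac14(m^2+4m+7)n^2 .
$$

The lower loops contribute $-(m+1)^2/2N^2$ to $\nu_4$. The $1/N^2$ coefficient of $\nu_4$ is then

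$$
\tfrac18(m+1)^2+\tfrac3{16}(m^2+3m+4)+3\lambda(m-1)(m+2)+\tfrac38\zeta(3)(m^2+4m+7).
$$

For $\lambda=-1/24$ this equals the value from the table for every $m$.

## 6. Conclusion

The helimagnet sigma model is now renormalized to three loops, Eq. (5). Its exponent $\nu$ is known to four loops, Eq. (11), and $\eta$, $\omega$ and all dimensions of operators without derivatives to three, Eqs. (12)–(14). Equation (6) applies to any compact homogeneous Einstein target.

We have not obtained $\eta$ and $\omega$ at four loops, since they require more than the trace of $\beta^{(4)}$. Our results are perturbative statements near two dimensions. They do not decide the order of the transition at $D=3$. Nor do they decide whether the sigma model and the linear theory share a fixed point at finite $N$, which has been questioned even for the $O(N)$ model [19]. Only their agreement order by order in $1/N$ was used.

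## Appendix A. The quartic invariants

Let $K_{ij,kl}=\delta_{ij}\delta_{kl}$, and define the crossing map $(\mathcal CY)_{hk,pq}=Y_{hp,qk}$. It permutes the three pairings cyclically, $K\to1\to P\to K$. With the scalar product that contracts all four indices,

$$
X=\langle(2-P)M^2,\ \mathcal CM^2\rangle .
$$

Set $\mathcal Q(Y,Y')=Y_{ijkl}Y'_{ikjl}$, so that $A=4\mathcal Q(\hat R^2,\hat R^2)$.

**Grassmannians.** Put $p'=N-p$. Then $R=\sum\lambda_\alpha T_\alpha\otimes T_\alpha$, with $T_\alpha$ orthonormal two-forms, $\lambda_\alpha=p$ on $so(p')$ and $\lambda_\alpha=p'$ on $so(p)$. Thus $2\operatorname{tr}\hat R^k=xB_k$, which gives the first three entries of (7).

Next,

$$
A=4\sum\lambda_\alpha^2\lambda_\beta^2\big(\operatorname{tr}T_\alpha^2T_\beta^2-\|[T_\alpha,T_\beta]\|^2\big).
$$

Generators from different factors commute, $-\sum\lambda_\alpha^2T_\alpha^2=B_2$, and $\sum_\beta\lambda_\beta\|[T_\alpha,T_\beta]\|^2=2(\Lambda-\lambda_\alpha)$. This gives the fourth entry.

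On $\mathbb R^{p'}\otimes\mathbb R^p$ one has $M=(K-P)\otimes1+1\otimes(K-P)$, so

$$
M^2=2+(p'-2)K\otimes1+(p-2)\,1\otimes K+2(K-P)\otimes(K-P).
$$

In a factor of dimension $p$, two pairings have scalar product $p^2$ if they are equal and $p$ otherwise. Hence

$$
X/x=\Lambda^2+(p'-1)(2x-4p-p^2)+(p-1)(2x-4p'-p'^2)+(p-1)(p'-1)(20-4N),
$$

which equals $3\Lambda(2\Lambda-x)$.

**The helimagnet.** Rescale the Einstein metric so that $R_{0a0b}=\delta_{ab}$. Then $\Lambda=2n$ and $W$ is traceless. Its eigenvalues are $2(n+2)/n$ and $-2$ on the two traceless $(1,1)$ sectors. They are $-4/n$ and $2(n-1)(n+2)/n$ on the two symmetric $(2,0)$ sectors, and zero elsewhere. Therefore

$$
Z\equiv\operatorname{tr}\hat W^2=\frac{4(n^2-1)(n+2)}n=2n^2du,
$$

$$
\operatorname{tr}\hat W^3=\frac{4Z}n,\qquad \operatorname{tr}\hat W^4=\frac{4(n^2+2n+4)Z}{n^2},\qquad \operatorname{tr}\mathring W^3=\frac{4(n^2+n-3)Z}n .
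$$

For $A$, note that $\mathcal Q(Y,Y')=2\operatorname{tr}YY'$ whenever one argument obeys the first Bianchi identity. Since $\hat R=1+\hat W$,

$$
A=8\operatorname{tr}\hat R^4+4\big[\mathcal Q(\hat W^2,\hat W^2)-2\operatorname{tr}\hat W^4\big].
$$

In a unitary frame, $\hat W^2=x_1\delta_{\alpha\beta}\delta_{\gamma\delta}+x_2\delta_{\alpha\delta}\delta_{\gamma\beta}+x_3\delta_{\alpha\gamma}\delta_{\beta\delta}$, with $x_2-x_1=4(n+1)(n+2)/n^2$. The contraction $\mathcal Q$ exchanges the first two structures. The bracket is therefore $-2n(n-1)(x_2-x_1)^2$.

For $X$, let $\mathsf W$ be the operator associated with $W$. Then $M^2=(d-2)K+1-2P\mathsf W+\mathsf W^2$. The Bianchi identity gives

$$
\mathcal C(P\mathsf W)=(1-P)\mathsf W=-\mathcal C^{-1}\mathsf W,\qquad \mathcal C^{-1}(P\mathsf W)=-\mathsf W .
$$

Collecting powers of $W$,

$$
X=3d(d-1)(d-2)+4(2d-11)Z+4\operatorname{tr}\mathring W^3-12\operatorname{tr}\hat W^3+X(W).
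$$

The last term vanishes for any tensor of Kähler type. Indeed, $\mathsf W^2$ preserves the complex type of each index. Up to conjugation, three assignments of types contribute to $X(W)$. Each gives the same contraction of the $(1,1)$ block with the symmetric $(2,0)$ block, with weights $2$, $-1$ and $-1$.

Altogether,

$$
\begin{aligned}
&|R|^2=4(nd+Z),\qquad |\nabla R|^2=16Z,\qquad I=8\big[nd+(3+4/n)Z\big],\\
&|S|^2=16n^2d+32nZ+8Z^2/n,\\
&A=8nd+(48+96/n+64/n^2)Z,\\
&X=6nd(2n-1)+(32n-20-96/n)Z .
\end{aligned}\tag{A.1}
$$

## Appendix B. Expansion around the fixed point

In the variables of Section 4.1, the coefficients of (4) and (5) become

$$
a_2=\frac1{2n}+\sigma r-\frac y{n^2}+\frac{(3n+2)y^2}{2n^2},\qquad b_2=\frac{(1+y)^2}{2n},
$$

$$
a_3=\frac{n+2}{8n^2}+\sigma r\,\frac{n^2+3n+8}{4n^2}-\Big(\frac{5\sigma r}{2n}+\frac{n+4}{8n^3}\Big)y+O(y^2),
$$

$$
b_3=\frac{n+2}{8n^2}+\sigma r+\Big(\sigma r+\frac{2-n}{8n^2}\Big)y+O(y^2).
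$$

The conditions $H=V=\epsilon$ give

$$
y=rT-\frac{(3n^2+n-8)r}{4n^2}T^2+\dots,\qquad \epsilon=T+e_2T^2+e_3T^3+\dots,
$$

$$
e_2=\frac1{2n}+r,\qquad e_3=\frac{n+2}{8n^2}+\frac{(n^2+7n+8)r}{4n^2}.
$$

Put $c=2(n+1)/d$ and $\chi=[2d+c(2n-1)]/4d^2$. Solving (8) by iteration gives

$$
\psi=\frac{2n}d\left\{1+\frac u{2d}T+u\Big[\frac{7n^2+4n+8}{4n^2d}-\chi r\Big]T^2+\dots\right\}
$$

and $\nu^{-1}=\epsilon+f_2T^2+f_3T^3+f_4T^4+\dots$, where

$$
f_2=\frac1{2n}+u,\qquad f_3=\frac{n+2}{4n^2}+\frac{(n+2)^3r}{n^2d}+\frac{u^2}{2d},
$$

$$
f_4=3s_4-\frac{(5n+8)r}{4n^3d}+\Big[\frac{4n+5}{2n}-\frac{(2n+4)c}n+\frac{(4n^2+5n+16)c^2}{4n^2d}\Big]r^2-\chi u^2r .
$$

Equation (9) becomes

$$
\frac\omega\sigma=T+\Big(\frac1n+\frac{2nr}d\Big)T^2+\Big[\frac{4-n}{8n^2}+\frac{(2n^3+17n^2+19n-8)r}{4n^2d}+\frac{nur}{d^2}\Big]T^3+\dots
$$

Substituting $T=\epsilon-e_2\epsilon^2+(2e_2^2-e_3)\epsilon^3$ gives (12), the series for $\mathcal H$ and $\mathcal V$, and

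$$
\nu_3=f_3-2e_2f_2,\qquad \nu_4=f_4-3e_2f_3+(5e_2^2-2e_3)f_2 ,
$$

which is (11).
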